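\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\minp}{\operatorname{min}^{+}}
\newcommand{\maxp}{\operatorname{max}^{+}}

\title{A short proof that nondeterministic bridges are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic walk is a sequence of finite sets of integers. It is a bridge if one can pick an element of each set so that the picks sum to zero. De Panafieu, Lamali and Wallner proved that, for any finite list of allowed sets, these bridges have an algebraic generating function. We give a one-page proof: among the picks with a given sum we keep the lexicographically smallest, and a finite automaton recognizes it. We also recover by hand their asymptotics for walks of the Dyck and Motzkin type. A variant of the main argument shows that nondeterministic excursions are always algebraic, as conjectured by de Panafieu and Wallner.

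\medskip
\noindent\textbf{Keywords.} Lattice paths, nondeterministic walks, algebraic generating functions, automata.
\end{abstract}

\section{Introduction}

One-dimensional lattice paths are a classical source of algebraic generating functions~\cite{BaFl02}. De Panafieu, Lamali and Wallner~\cite{PLW19} found that algebraicity survives in a nondeterministic model, where each step offers several choices and one asks whether some sequence of choices succeeds. The difficulty is that a walk must be counted once, however many sequences succeed. In this paper we do so by singling out one of them.

\subsection{Definitions}

\paragraph{Classical walks.}
A \emph{walk} is a finite sequence of integers $v=(v_1,\dots,v_n)$. Its \emph{ordinates} are $z_j=v_1+\dots+v_j$ for $0\le j\le n$, and $z_n$ is its \emph{endpoint}. It is a \emph{bridge} if $z_n=0$, a \emph{meander} if no ordinate is negative, and an \emph{excursion} if both conditions hold.

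\paragraph{Nondeterministic walks.}
We keep the vocabulary of~\cite{PLW19}. Fix a finite set $S$ of nonempty finite subsets of $\Z$, the \emph{N-steps}. An \emph{N-walk} is a word $w=w_1\cdots w_n$ over $S$, of length $|w|=n$. The walks \emph{compatible} with $w$ are the elements of $w_1\times\dots\times w_n$. If they include a bridge, a meander or an excursion, then $w$ is an \emph{N-bridge}, an \emph{N-meander} or an \emph{N-excursion}, respectively.

The set of endpoints of the compatible walks is $\reach(w)$, with extremes $\min(w)=\sum_i\min w_i$ and $\max(w)=\sum_i\max w_i$. The set of endpoints of the compatible meanders is $\reach^+(w)$, with extremes $\minp(w)$ and $\maxp(w)$.

\paragraph{Weights.}
Each N-step $s$ has a weight $p_s$ in a field $K$ of characteristic zero, and $p(w)=\prod_i p_{w_i}$. The weights may thus be probabilities or indeterminates.

\subsection{Main results}

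Our main contribution is a short proof of the general theorem of~\cite{PLW19}: \emph{for every $S$, the generating function of N-bridges is algebraic} (Theorem~\ref{th:bridges}). We allow arbitrary weights and also mark $\min(w)$ and $\max(w)$. The idea is to represent each point of $\reach(w)$ by the lexicographically smallest compatible walk ending there. Minimality can be tested on subwords of bounded length, so the representatives form a regular language, and N-bridges are counted by the constant term of a rational function. The whole proof is in Section~\ref{sec:bridges}, which does not depend on the other sections.

The other principal results of~\cite{PLW19} are the estimates of Table~\ref{tab}. Sections~\ref{sec:dyck} and~\ref{sec:motzkin} derive them from first-passage decompositions, without the kernel method or computer algebra. This also explains why the limit proportions $1/4$ and $9/16$ of N-excursions are the squares of those of N-meanders. We do not revisit the explicit weighted Dyck formulas of~\cite{PLW19}.

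Finally, Section~\ref{sec:excursions} proves that N-meanders and N-excursions are algebraic for every $S$ and all weights.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|}
\hline
Type & Dyck N-steps & Motzkin N-steps\\
\hline
N-bridge & $3^n-2\sqrt2\,\dfrac{8^{n/2}}{\sqrt{\pi n}}$ \quad ($n$ even) & $7^n-\sqrt3\,\dfrac{6^n}{\sqrt{\pi n}}$\\
N-meander & $\dfrac{3^n}{2}+c_n\dfrac{8^{n/2}}{\sqrt{\pi n^3}}$ & $\dfrac34\,7^n+\dfrac{3\sqrt3}{2}\,\dfrac{6^n}{\sqrt{\pi n^3}}$\\
N-excursion & $\dfrac{3^n}{4}+4\sqrt2\,\dfrac{8^{n/2}}{\sqrt{\pi n^3}}$ \quad ($n$ even) & $\dfrac9{16}\,7^n-\gamma\,\dfrac{6^n}{\sqrt{\pi n^3}}$\\[4pt]
\hline
\end{tabular}
\caption{Numbers of unweighted N-walks of length $n$. In each entry the second term holds up to a factor $1+\bigO(1/n)$. Here $c_n=6\sqrt2$ for even $n$, $c_n=8$ for odd $n$, and $\gamma=\frac{3\sqrt3}{64}(5\sqrt{17}-13)\approx0.6183$. Dyck N-bridges and N-excursions of odd length do not exist.}
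\label{tab}
\end{table}

\subsection{Motivation and related work}

\paragraph{Nondeterministic walks.}
The model comes from networks whose nodes may encapsulate or decapsulate a packet, where the usable routes are the N-excursions. The proof of Theorem~\ref{th:bridges} in~\cite{PLW19} describes the sets $\reach(w)$. It uses Frobenius numbers to sort them into finitely many types, builds a grammar on the types, and extracts the N-bridges of each type in three cases. The full version by de Panafieu and Wallner~\cite[Section~5]{PW23} contains the only other proof we know, and develops the same approach with a richer notion of type. We need no description of $\reach(w)$. As in~\cite{PLW19}, our last step is a classical coefficient extraction from a rational series.

The algebraicity of N-excursions for all $S$ is conjectured in~\cite{PW23}. That paper also asks for which $S$ the N-bridges or N-excursions form an unambiguous context-free language. By Remark~\ref{rem:unambiguous}, they always do.

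\paragraph{Sumsets and automata.}
The closest precedent for our argument is the proof by Nathanson and Ruzsa~\cite{NR02} of Khovanskii's theorem on sumsets. They keep the lexicographically smallest representation of each sum and apply Dickson's lemma to the discarded ones. We work with words instead of multisets, and replace Dickson's lemma by the known bound on minimal zero-sum sequences, which goes back to Lambert~\cite{La87} and whose standard proof we include. Lexicographic selection is also a familiar way to disambiguate finite automata. Section~\ref{sec:excursions} borrows the ``falsification by fellow traveller'' idea of Neumann and Shapiro~\cite{NS95}, and the hill-cutting technique for one-counter automata (see~\cite{VP75}).

\section{Dyck N-walks}\label{sec:dyck}

The \emph{Dyck} and \emph{Motzkin} N-steps are the nonempty subsets of $\{-1,1\}$ and of $\{-1,0,1\}$, respectively. In this section and the next, all weights are~$1$.

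\subsection{Two decompositions}

We first treat both models together. Let $q=|S|$, and let $q_i$ be the number of N-steps with maximum~$i$, so that $(q,q_0,q_1)$ is $(3,0,2)$ or $(7,2,4)$.

The \emph{top} and \emph{bottom} walks of $w$ have steps $\max w_i$ and $\min w_i$. Clearly $w$ is an N-meander if and only if its top walk is a meander. A \emph{fall} is an N-walk whose top walk first visits $-1$ at its last step. Splitting on the first N-step, the generating function of falls satisfies $U=t(1+q_0U+q_1U^2)$, so
\[
U=\frac{1-q_0t-\sqrt\Delta}{2q_1t},\qquad \Delta=(1-q_0t)^2-4q_1t^2 .
\]
The N-walks whose top walk is an excursion are counted by $U/t$. Cutting at the returns to $0$, those whose top walk is a bridge are counted by $1/(1-q_0t-2q_1tU)=1/\sqrt\Delta$.

The \emph{mirror} of $w$ is $(-w_n)\cdots(-w_1)$. Call $w$ \emph{admissible} if both $w$ and its mirror are N-meanders. The second condition says that $\min(f)\le0$ for every suffix $f$ of $w$. Every N-excursion is admissible.

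\begin{lemma}\label{lem:falls}
The N-meanders, the admissible N-walks, and the N-walks with $\min(w)\le0\le\max(w)$ have respective generating functions
\[
M=\frac{1-U}{1-qt},\qquad A=\frac{(1-U)^2}{1-qt},\qquad C=\frac1{1-qt}-\frac{2U}{(1-U)\sqrt\Delta}.
\]
\end{lemma}

\begin{proof}
An N-walk fails to be an N-meander exactly when it begins with a fall, which is then unique. This gives $M$. It fails to be admissible exactly when it begins with a fall or ends with a mirrored fall. These two factors cannot overlap: their common part $f$ would have $\max(f)<0$ as a nonempty suffix of a fall, and $\min(f)>0$ by symmetry. Inclusion--exclusion gives $A=(1-2U+U^2)/(1-qt)$.

An N-walk with $\max(w)=-k<0$ consists of $k$ falls followed by an N-walk whose top walk is a bridge. The case $\min(w)>0$ is symmetric and disjoint from this one. This gives~$C$.
\end{proof}

\begin{lemma}\label{lem:exceptions}
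The admissible N-walks that are not N-excursions are exactly the products $w=w'sw''$ in which
\begin{itemize}
\item $w'$ is an N-excursion,
\item $s$ is $\{-1\}$ or $\{-1,1\}$, and $w's$ is an N-meander but not an N-excursion,
\item the bottom walk of $w''$ is an excursion.
\end{itemize}
This factorization is unique, and $\minp(w)=1$.
\end{lemma}

\begin{proof}
Since $\reach^+(fs)=(\reach^+(f)+s)\cap\Z_{\ge0}$, consecutive elements of $\reach^+(f)$, and of $\reach^+(f)+s$, differ by at most $2$. Suppose that $w'$ is an N-excursion, $s$ is any N-step, and $w's$ is an N-meander but not an N-excursion. Then $0\notin s$. The set $\reach^+(w')+s$ avoids $0$ and has elements $\le1$ and $\ge1$, so $\minp(w's)=1$.

As long as $\minp$ is positive, each further N-step $s'$ changes it by $\min s'$. Hence the N-meanders that begin with $w's$ and have $w'$ as their longest N-excursion prefix are the words $w=w'sw''$ in which the bottom walk of $w''$ is a meander. They satisfy $\minp(w)=1+\min(w'')$.

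If such a word is admissible, then $\min(w'')\le0$ and $\min(sw'')\le0$. So the bottom walk of $w''$ is an excursion and $s\ne\{1\}$. Conversely, under these two conditions every suffix of $w'$, of $s$ and of $w''$ has $\min\le0$, so $w$ is admissible.
\end{proof}

\subsection{Dyck N-bridges, N-meanders and N-excursions}

We use singularity analysis~\cite[Chapter~VI]{FS09} in the following form. After removing simple poles, the dominant singularities of each series below are zeros $t_0$ of $\Delta$, near which the series has a convergent expansion in powers of $\sqrt\Delta\sim\kappa\sqrt{1-t/t_0}$. According as the lowest odd term is $c/\sqrt\Delta$ or $c\sqrt\Delta$, the point $t_0$ contributes
\begin{equation}\label{eq:transfer}
\frac{c}{\kappa}\,\frac{t_0^{-n}}{\sqrt{\pi n}}
\qquad\text{or}\qquad
-\frac{c\kappa}{2}\,\frac{t_0^{-n}}{\sqrt{\pi n^3}}
\end{equation}
to the coefficient of $t^n$, up to a factor $1+\bigO(1/n)$.

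In the Dyck case we write $\varrho=\sqrt{1-8t^2}$ for $\sqrt\Delta$, and $V(t)=(1-\varrho)/(4t)$ for $U$.

\begin{theorem}\label{th:dyck}
Dyck N-bridges, N-meanders and N-excursions are counted by
\[
\frac1{1-9t^2}-\frac{2(1-\varrho)}{\varrho(1+3\varrho)},\qquad
\frac{4t-1+\varrho}{4t(1-3t)},\qquad
E(t)=\frac{1-4V^4}{1-4V^2}=\frac{4\varrho}{(1+\varrho)(3\varrho-1)} .
\]
Their coefficients obey the Dyck column of Table~\ref{tab}.
\end{theorem}

\begin{proof}
The set $\reach(w)$ is a progression of difference $2$ whose elements have the parity of $|w|$. So N-bridges are counted by the even part of $C$ and, by Lemma~\ref{lem:exceptions}, N-excursions by the even part of $A$. From $t=V/(1+2V^2)$ we get $A=(1+2V^2)(1-V)/(1-2V)$. The formulas follow, because $V$ is odd and $2V^2=(1-\varrho)/(1+\varrho)$.

As $V(1/3)=1/2$, the poles of $C$, $M$, $A$ at $1/3$ contribute $3^n$, $3^n/2$, $3^n/4$. At $t_0=\pm1/\sqrt8$ we have $\kappa=\sqrt2$, and the lowest odd terms of the three series in the statement are $-2/\varrho$, $-(6\pm4\sqrt2)\varrho$ and $-4\varrho$. Now apply~\eqref{eq:transfer}.
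\end{proof}

\section{Motzkin N-walks}\label{sec:motzkin}

Here $\Delta=(1+2t)(1-6t)$ and $U=(1-2t-\sqrt\Delta)/(8t)$. Put $\tau=t/(1-t)$ and $W=V(\tau)$. Let $S_0$ consist of $\{0\}$ and the three Dyck N-steps. The three other N-steps are intervals with at least two points.

\begin{theorem}\label{th:motzkin}
Motzkin N-excursions are counted by
\[
\frac{(1-U)^2}{1-7t}-\frac{U^2}{t(1-4W^2)},
\]
and the Motzkin column of Table~\ref{tab} holds.
\end{theorem}

\begin{proof}
We count the products $w'sw''$ of Lemma~\ref{lem:exceptions}. Cut $w'=fg$ at the last zero of its top walk. Then $\reach^+(f)=\{0\}$, so $g$ is an N-excursion whose top walk never returns to $0$. The conditions on $w's$ say that $1\notin\reach^+(g)$, and that $s=\{-1,1\}$ if $g$ is empty.

We claim that $1\notin\reach^+(g)$ if and only if $g$ is a word over $S_0$. While the letters of $g$ lie in $S_0$, the set $\reach^+$ is a progression of difference $2$, which cannot contain both $0$ and $1$. The first letter outside $S_0$ turns it into an interval with at least two points, and it remains one because the top walk stays positive. At the end this interval contains $0$, hence also $1$. This proves the claim.

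Let $G$ count these words $g$, and apply the same cut to all N-excursions over $S_0$. Inserting letters $\{0\}$ in Dyck N-walks changes a series $F(t)$ into $F(\tau)/(1-t)$, so $E(\tau)=(W/\tau)\,G$. Since $W/\tau=1+2W^2$, we get $G=(1-2W^2)/(1-4W^2)$. The factor $gs$ is therefore counted by $t(2G-1)=t/(1-4W^2)$. Each of $f$ and $w''$ is counted by $U/t$. Subtracting the product from $A$ gives the formula.

If $w$ has a letter outside $S_0$, then $\reach(w)$ is an interval. So the number of N-bridges of length $n$ differs from $[t^n]C$ by at most $4^n$.

For $|t|<1/4$ we have $|\tau|<1/3$ and $|W|<1/2$, so $1/(1-4W^2)$ is analytic there. As $U(1/7)=1/4$, the pole at $1/7$ gives the first terms in the table. At $t_0=1/6$ we have
\[
\kappa=\frac2{\sqrt3},\qquad U=\frac12-\frac34\sqrt\Delta+\bigO(\Delta),\qquad W=\frac{5-\sqrt{17}}4,\qquad \frac1{1-4W^2}=\frac{19+5\sqrt{17}}{32}.
\]
The lowest odd terms of $C$, $M$ and the series of N-excursions are thus $-2/\sqrt\Delta$, $-\frac92\sqrt\Delta$ and $\frac9{64}(5\sqrt{17}-13)\sqrt\Delta$. We conclude by~\eqref{eq:transfer}.
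\end{proof}

The resulting constant $\gamma$ is a root of $1024\gamma^4-8019\gamma^2+2916$, in agreement with~\cite{PLW19}.

\section{N-bridges with general N-steps}\label{sec:bridges}

From now on $S$ and the weights are arbitrary.

\begin{theorem}[\cite{PLW19,PW23}]\label{th:bridges}
The series
\[
\sum_{\text{N-bridges }w}p(w)\,x^{\min(w)}y^{\max(w)}t^{|w|}
\]
is algebraic over $K(x,y,t)$, and its value $B(t)$ at $x=y=1$ is algebraic over $K(t)$.
\end{theorem}

Fix an integer $L\ge1$ with $\max s-\min s\le L$ for all $s\in S$. We view an N-walk $w$ together with a compatible walk $v$ as the word $(w_1,v_1)\cdots(w_n,v_n)$ over the finite alphabet
\[
\Sigma=\{(s,h): s\in S,\ h\in s\}.
\]
Call this word \emph{canonical} if $v$ is lexicographically smallest among the walks that are compatible with $w$ and have the same endpoint as $v$. A \emph{subword} is obtained by deleting any set of letters.

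\begin{proposition}\label{prop:subwords}
A word is canonical if and only if all its subwords of length at most $2L$ are canonical.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:subwords}}

A word $(w,v)$ fails to be canonical exactly when it has an \emph{improvement}: a nonzero sequence $\delta$ of sum $0$, whose first nonzero term is negative, with $v_i+\delta_i\in w_i$ for all $i$. An improvement of a subword, padded with zeros, improves the whole word. So all subwords of a canonical word are canonical.

Conversely, suppose that $(w,v)$ is not canonical, and take an improvement $\delta$ whose support $I$ is as small as possible. Then $\delta$ has nonzero sum on every nonempty proper subset $J$ of $I$. Otherwise its restriction to whichever of $J$ and $I\setminus J$ contains $\min I$ would be an improvement with smaller support.

Add up the terms $\delta_i$, $i\in I$, in the following order: take an unused positive term when the current sum is at most $0$, and an unused negative term otherwise. This is always possible, since the total is $0$. As $|\delta_i|\le L$, the $|I|$ successive sums lie in $\{-L+1,\dots,L\}$. They are distinct, since the terms between two equal sums would form a subset $J$ of sum $0$. Hence $|I|\le2L$, and the subword at the positions $I$ is not canonical.\qed

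\subsection{Proof of Theorem~\ref{th:bridges}}

It suffices to treat $B(t)$, since we may replace $K$ by $K(x,y)$ and $p_s$ by $p_sx^{\min s}y^{\max s}$.

By Proposition~\ref{prop:subwords}, the canonical words are recognized by a deterministic finite automaton, whose state is the set of subwords of length at most $2L$ read so far. Give the letter $(s,h)$ the weight $p_su^h$, and let $T(u)$ be the weighted transition matrix. The generating function $R(u;t)$ of canonical words is a sum of entries of $(\mathrm{Id}-tT(u))^{-1}$, so it is rational. There is exactly one canonical word for each N-walk $w$ and each point of $\reach(w)$. Therefore
\[
R(u;t)=\sum_w p(w)\,t^{|w|}\sum_{r\in\reach(w)}u^r
\qquad\text{and}\qquad
B(t)=[u^0]R(u;t).
\]

Such a constant term is algebraic by the classical theorem on diagonals (\cite{Fu67}, \cite[Theorem~6.3.3]{St99}): \emph{if $\sum f_{i,j}a^ib^j\in K[[a,b]]$ is rational, then $\sum f_{i,i}t^i$ is algebraic over $K(t)$.} Indeed, if the integer $c\ge1$ bounds all $|h|$, then $R(a/b;a^cb^c)$ is a rational power series with diagonal $B(t^c)$.\qed

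\begin{example}
For Dyck N-steps, a word is canonical when no letter $(\{-1,1\},1)$ occurs before a letter $(\{-1,1\},-1)$. With unit weights this gives
\[
R(u;t)=\frac{1-t(u+u^{-1})}{\bigl(1-t(u+2u^{-1})\bigr)\bigl(1-t(2u+u^{-1})\bigr)},\qquad B(t)=1+7t^2+\cdots.
\]
For any other $S$, the automaton above computes $R$ as well, since the bound $2L$ is explicit.
\end{example}

\section{N-excursions with general N-steps}\label{sec:excursions}

\begin{theorem}\label{th:excursions}
The sum of $p(w)\,x^{\minp(w)}y^{\maxp(w)}t^{|w|}$ over all N-meanders is algebraic over $K(x,y,t)$, and so is the sum over all N-excursions. Their values at $x=y=1$ are algebraic over $K(t)$.
\end{theorem}

We again single out one compatible walk. A partial improvement of a meander might go below zero, so we replace Proposition~\ref{prop:subwords} by the following lemma. Put $H=L^3+L^2+L$. Signs take values in $\{-1,0,1\}$.

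\begin{lemma}\label{lem:close}
Let $v$ and $v'$ be compatible with $w$, with ordinates $z_j$ and $z'_j$. Some walk $v''$ compatible with $w$ has ordinates $z_j+d_j$ such that, for all $j$,
\[
\operatorname{sign}d_j=\operatorname{sign}(z'_j-z_j),\qquad |d_j|\le|z'_j-z_j|,\qquad |d_j|\le H.
\]
In particular, $v''$ lies between $v$ and $v'$, and is a meander if they both are.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:close}}

Among the compatible walks that meet the first two conditions ($v'$ is one), choose $v''$ minimizing $\sum_j|d_j|$. The increments $d_j-d_{j-1}=v''_j-v_j$ lie in $[-L,L]$. We may \emph{cancel} any of them by resetting $v''_j$ to $v_j$, which preserves compatibility.

Suppose that $d_k>H$, the case $d_k<-H$ being symmetric. Let $[i,j]$ be the maximal interval of times containing $k$ on which $d>L^2$. Since $d_0=0$, we have $d_i\le L^2+L$. The increments at times $i+1,\dots,k$ thus sum to more than $L^3$, so some value $a\in\{1,\dots,L\}$ occurs at least $L$ times among them.

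If $j=|w|$, cancel one of these increments $a$. If $j<|w|$, then $d_j\le L^2+L$, so likewise some value $-b\in\{-L,\dots,-1\}$ occurs at least $L$ times at times $k+1,\dots,j$. Then cancel $b$ of the increments $a$ and $a$ of the increments $-b$.

In both cases $d$ is unchanged outside $[i,j]$. Inside, it drops by amounts between $0$ and $L^2$, so it stays positive. It drops strictly at $k$, which contradicts minimality.\qed

\subsection{Proof of Theorem~\ref{th:excursions}}

Order the meanders compatible with an N-meander $w$ by endpoint, breaking ties lexicographically. Call the word $(w,v)$ \emph{lowest} if $v$ is the first of them. Whether $v'$ precedes $v$ depends only on the signs of the differences $z'_j-z_j$. So by Lemma~\ref{lem:close}, a meander $v$ is first if and only if it is preceded by no compatible meander that stays within distance $H$ of it.

A deterministic pushdown automaton can check this while reading $(w,v)$. It rejects if $z_j<0$, and otherwise keeps $\min(z_j,H)$ in its state and the excess on its stack. Its state also holds a set $Q_j$ of pairs $(d,\varepsilon)$. These come from the meanders $v'$ compatible with $w_1\cdots w_j$ that have stayed within distance $H$ of $v$: here $d=z'_j-z_j$, and $\varepsilon$ is the sign of the first nonzero difference, or $0$ if there is none. Initially $Q_0=\{(0,0)\}$. On reading $(s,h)$, each $(d,\varepsilon)\in Q_j$ and each $h'\in s$ produce the pair
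\[
d'=d+h'-h,\qquad
\varepsilon'=\begin{cases}\varepsilon&\text{if }\varepsilon\ne0,\\ \operatorname{sign}d'&\text{if }\varepsilon=0,\end{cases}
\]
which enters $Q_{j+1}$ if $-\min(z_{j+1},H)\le d'\le H$. The automaton accepts if the final set contains neither $(0,-1)$ nor a pair with $d<0$. For N-excursions, it also requires $v$ to end at $0$.

We now use two classical facts. \emph{A language accepted by a deterministic pushdown automaton has an unambiguous context-free grammar}~\cite[Section~6.4]{HMU06}. \emph{If the letters have weights in a field $F$ of characteristic zero, the weighted length generating function of an unambiguous context-free language is algebraic over $F(t)$} (\cite{CS63}, \cite[Section~6.6]{St99}).

Give $(s,h)$ the weight $p_sx^hy^{\max s}$. Each N-meander $w$ has exactly one lowest word $(w,v)$. Its walk $v$ ends at $\minp(w)$, and $\maxp(w)=\sum_i\max w_i$. So this word has weight $p(w)x^{\minp(w)}y^{\maxp(w)}$, which proves the first assertion. The letter weights $p_s$ give the second.\qed

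\begin{remark}\label{rem:unambiguous}
For every $S$, the N-bridges, N-meanders and N-excursions form unambiguous context-free languages. Indeed, each is the bijective image of a deterministic context-free language under the letter map $(s,h)\mapsto s$. For N-bridges, take the canonical words with endpoint $0$, which a finite automaton with a signed counter recognizes. Now apply the letter map to an unambiguous grammar. Two derivation trees of one N-walk would lift to two trees of its unique preimage, so the new grammar is unambiguous too.
\end{remark}

\section{Conclusion}

Choosing one compatible walk turns the enumeration of N-walks into the enumeration of words accepted by a deterministic automaton. This gives the algebraicity of N-bridges in a page, and that of N-meanders and N-excursions with one more lemma. Our automata are large, whereas the Dyck and Motzkin series are very simple. It would be useful to have good bounds on the algebraic degrees in terms of $S$.

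\begin{thebibliography}{99}

\bibitem{BaFl02}
C.~Banderier and P.~Flajolet.
Basic analytic combinatorics of directed lattice paths.
\emph{Theoret. Comput. Sci.}, 281:37--80, 2002.

\bibitem{CS63}
N.~Chomsky and M.-P. Sch\"utzenberger.
The algebraic theory of context-free languages.
In \emph{Computer Programming and Formal Systems}, pages 118--161. North-Holland, 1963.

\bibitem{FS09}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{Fu67}
H.~Furstenberg.
Algebraic functions over finite fields.
\emph{J. Algebra}, 7:271--277, 1967.

\bibitem{HMU06}
J.~E. Hopcroft, R.~Motwani, and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, third edition, 2006.

\bibitem{La87}
J.-L. Lambert.
Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire.
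\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 305:39--40, 1987.

\bibitem{NR02}
M.~B. Nathanson and I.~Z. Ruzsa.
Polynomial growth of sumsets in abelian semigroups.
\emph{J. Th\'eor. Nombres Bordeaux}, 14:553--560, 2002. arXiv:math/0204052.

\bibitem{NS95}
W.~D. Neumann and M.~Shapiro.
Automatic structures, rational growth, and geometrically finite hyperbolic groups.
\emph{Invent. Math.}, 120:259--287, 1995. arXiv:math/9401201.

\bibitem{PLW19}
\'E.~de Panafieu, M.~L. Lamali, and M.~Wallner.
Combinatorics of nondeterministic walks of the Dyck and Motzkin type.
In \emph{Proceedings of ANALCO 2019}. arXiv:1812.06650.

\bibitem{PW23}
\'E.~de Panafieu and M.~Wallner.
Combinatorics of nondeterministic walks.
arXiv:2311.03234.

\bibitem{St99}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, volume~2.
Cambridge University Press, 1999.

\bibitem{VP75}
L.~G. Valiant and M.~S. Paterson.
Deterministic one-counter automata.
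\emph{J. Comput. System Sci.}, 10:340--350, 1975.

\end{thebibliography}

\end{document}
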